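\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\CCC}{\mathcal{C}}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\Oof}{\mathcal{O}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Types}{\textsc{Types}}
\newcommand{\Local}{\textsc{Local}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{First-order model checking on nowhere dense graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
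\maketitle

\begin{abstract}
  Grohe, Kreutzer, and Siebertz proved that on every nowhere dense
  class of graphs, first-order properties can be decided in
  time~$\Oof(n^{1+\epsilon})$. We give a short proof of this theorem,
  including its uniform version. The proof starts from the definition
  of nowhere density, and the only result from logic or sparsity
  theory that it quotes is the Ehrenfeucht--Fra\"iss\'e theorem.

  Two simplifications make this possible. We construct sparse
  neighbourhood covers by letting every vertex repeatedly adopt the
  heaviest label among its neighbours. This replaces generalised
  colouring numbers and transitive fraternal augmentations. On the
  logical side, we colour each cluster by the distance from its core
  and compare vertices by a single Ehrenfeucht--Fra\"iss\'e game. This
  replaces rank-preserving normal forms, distance atoms, and the
  algorithm for distance independent sets.
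\end{abstract}

\section{Introduction}

An algorithmic meta theorem solves at once all problems that can be
written in some logic, provided that the inputs are suitably
structured. The model for such results is Courcelle's
theorem~\cite{Courcelle} on monadic second-order logic and graphs of
bounded tree-width. For first-order logic on sparse graphs, the
definitive result is due to Grohe, Kreutzer, and Siebertz~\cite{GKS}.
It applies to the nowhere dense classes of Ne\v{s}et\v{r}il and Ossona
de Mendez~\cite{NOdM}, among which are all classes of bounded degree
and all classes that exclude a minor.

In this paper we give a short proof of that result. We prove it in the
following form, which contains both Theorem~1.1 and Theorem~8.1 of the
arXiv version of~\cite{GKS}.

\begin{theorem}\label{thm:main}
  There is an algorithm that, given a coloured graph~$G$ and a
  first-order formula~$\phi(x)$, computes the set of all~$v\in V(G)$
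  with~$G\models\phi(v)$. For every nowhere dense class~$\CCC$ there
  is a function~$f$ such that, for all~$\epsilon>0$, the algorithm
  takes time at most~$f(|\phi|,\epsilon)\cdot n^{1+\epsilon}$ whenever
  the underlying graph of~$G$ is an $n$-vertex graph in~$\CCC$.
  If~$\CCC$ is effectively nowhere dense, then~$f$ can be chosen
  computable.
\end{theorem}

A sentence is decided by treating it as a formula with an unused free
variable. The algorithm is told neither~$\CCC$ nor~$\epsilon$. They
appear only in its analysis.

The theorem was preceded by results for bounded degree~\cite{Seese},
bounded local tree-width~\cite{FrickGrohe}, excluded and locally
excluded minors~\cite{FlumGrohe,DGK}, and bounded
expansion~\cite{DKT}. Unless $\mathrm{FPT}=\mathrm{W}[1]$, it extends
to no other class closed under subgraphs~\cite{DKT,Kreutzer}. Its
original proof has four parts: the splitter game, analysed by means of
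uniform quasi-wideness; an algorithm for distance independent sets;
neighbourhood covers, obtained from weak colouring numbers and
transitive fraternal augmentations; and a rank-preserving locality
theorem for a logic with distance atoms.

Later simplifications have concentrated on the logic. Grohe and
Schweikardt~\cite{GS} prove a rank-preserving Gaifman normal form and
derive a simplified proof of the theorem, quoting several substantial
results of~\cite{GKS}. Dreier and Toru\'nczyk~\cite{DT} prove a
related normal form whose scatter sentences can be evaluated greedily,
so that no independent set problem has to be solved. Both papers use
distance atoms and a rank measure designed for them. Closest to our
treatment of the logic is the work of Dreier, M\"ahlmann, and
Siebertz~\cite{DMS} on structurally nowhere dense classes. They avoid
normal forms by combining local types~\cite{GPPT} with guarded
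formulas, and they also announce a companion paper with Toru\'nczyk on
the nowhere dense case, which we have not seen. Very recently, Dreier,
M\"ahlmann, and Toru\'nczyk~\cite{DMT} extended fixed-parameter
tractability to all monadically dependent classes. Their algorithm is
also independent of the class, and runs in time~$\Oof(n^{3+\epsilon})$.

We keep the outer scheme of~\cite{GKS}: cover the graph by clusters of
small radius, make a move of the splitter game in each cluster, and
recurse. From~\cite{GGK,DMS} we take the idea of evaluating a
quantifier on a bounded number of representatives, and
from~\cite{DMS} that of discarding distant copies of a local type
while treating nearby copies together. The proof has three steps.
\begin{itemize}
\item We derive the two facts that we need about nowhere dense classes
  directly from the definition: their shallow minors are sparse
  (Section~\ref{sec:nd}), and the splitter game ends after boundedly
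  many rounds (Section~\ref{sec:game}). Both facts are known. Here
  they follow from one lemma on linked vertices, and uniform
  quasi-wideness is not used.
\item We construct \emph{neighbourhood covers} by $r$ rounds of
  relabelling (Section~\ref{sec:covers}). The analysis uses only the
  edge density of depth-$r$ minors. To our knowledge this construction
  is new.
\item We prove a \emph{locality lemma} for ordinary first-order types
  (Section~\ref{sec:local}). It only compares two vertices of the same
  graph, and therefore Duplicator can simply copy all moves made far
  away from them. Neither local types nor guarded formulas are needed,
  and no formula is ever rewritten.
\end{itemize}
Section~\ref{sec:main} puts these together in a four-step recursive
procedure.

\section{Preliminaries}

\noindent\textbf{Graphs. }
Graphs are finite, simple, undirected, and nonempty. For a vertex or a
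set of vertices~$C$, we write $N_r(C)$ for the set of vertices at
distance at most~$r$ from~$C$. Thus $v\in N_1(v)$.

A graph~$H$ is a \emph{depth-$r$ minor} of~$G$ if there are pairwise
disjoint \emph{branch sets} $B_h\subseteq V(G)$, for $h\in V(H)$, each
inducing a connected subgraph of radius at most~$r$, such that $G$ has
an edge between $B_g$ and~$B_h$ whenever $gh\in E(H)$. A depth-$m$
minor of a depth-$r$ minor of~$G$ is a depth-$((2r+1)m+r)$ minor
of~$G$, because the centres of adjacent branch sets are joined within
these sets by a path of length at most~$2r+1$. We let $\nabla_r(G)$ be
the maximum of $|E(H)|/|V(H)|$ over all depth-$r$ minors~$H$ of~$G$.
In particular, every subgraph~$H$ of~$G$ has at most
$\nabla_r(G)\cdot|V(H)|$ edges.

\smallskip
\noindent\textbf{Algorithms. }
We use a random access machine with words of logarithmic length, and
we store graphs as adjacency lists. When many breadth-first searches
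are run in one graph, they share an array of marks, which each search
cleans up after itself. A search then takes time linear in the part of
the graph that it explores.

\section{Nowhere Dense Classes of Graphs}\label{sec:nd}

\begin{definition}
  A class~$\CCC$ is \emph{nowhere dense} if there is a
  function~$\omega$ such that, for all~$m$, the complete graph
  $K_{\omega(m)}$ is not a depth-$m$ minor of any graph in~$\CCC$. It
  is \emph{effectively nowhere dense} if $\omega$ can be chosen
  computable.
\end{definition}

We shall find shallow clique minors in only one way. Call two vertices
$x,y$ of~$G$ \emph{$(m,M)$-linked} if for every set
$Z\subseteq V(G)\setminus\{x,y\}$ of size at most~$M$, there is an
$x$--$y$ path of length at most~$m$ that avoids~$Z$. Every vertex is
linked to itself.

\begin{lemma}\label{lem:linked}
  Let $a_1,\ldots,a_t,b_1,\ldots,b_t$ be distinct vertices of~$G$ such
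  that every~$a_i$ is $(m,mt^2)$-linked to every~$b_j$. Then $K_t$ is
  a depth-$m$ minor of~$G$.
\end{lemma}

\begin{proof}
  Choose $a_i$--$b_j$ paths~$P_{ij}$ of length at most~$m$ one after
  the other, each avoiding the other $2t-2$ given vertices and the
  inner vertices of the earlier paths. This is possible because
  $2t-2+(m-1)(t^2-1)\le mt^2$. The $i$th branch set consists of $a_i$,
  $b_i$, and the inner vertices of $P_{i1},\ldots,P_{it}$.
\end{proof}

The rest of this section shows that shallow minors are sparse. This is
a classical result of Dvo\v{r}\'ak~\cite{Dvorak}, Jiang~\cite{Jiang},
and Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NOdM}, and a reader
who accepts Corollary~\ref{cor:density} may skip its proof. We include
one in order to be self-contained. It is a rough version of the path
counting used by Conlon, Janzer, and Lee~\cite{CJL} and by
Janzer~\cite{Janzer}.

\begin{lemma}\label{lem:density}
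  Let $m\ge2$, $t\ge1$, and $\gamma:=2t^2m^{2t^2}$. Every $n$-vertex
  graph of minimum degree $d\ge\gamma n^{1/m}$ has $K_t$ as a
  depth-$m$ minor.
\end{lemma}

\begin{proof}
  Let $M:=mt^2$, and write ``linked'' for ``$(m,M)$-linked''. Call a
  walk $x_0,\ldots,x_p$ \emph{thin} if $x_a$ and~$x_b$ are not linked
  whenever $b\ge a+2$. For $1\le p\le m$, there are at most
  $(mM)^{p-1}$ thin walks of length~$p$ with given ends~$x,y$. This is
  clear for $p=1$. If $p\ge2$ and such a walk exists, then $x,y$ are
  not linked, so some set~$Z$ of at most~$M$ vertices contains an inner
  vertex~$x_i$ of every such walk. There are at most~$mM$ choices for
  the position~$i$ and the vertex~$x_i$, and by induction at most
  $(mM)^{i-1}(mM)^{p-i-1}$ choices for the two thin walks before and
  after~$x_i$.

  Let $X_0,\ldots,X_m$ be a simple random walk, where $X_0$ is chosen
  with probability proportional to its degree. Then each
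  $(X_a,X_{a+1})$ is a uniformly random ordered pair of adjacent
  vertices. Given~$X_0$, each walk has probability at most~$d^{-m}$.
  As $\gamma\ge2mM$, the random walk is thin with probability at most
  $n(mM)^{m-1}d^{-m}\le1/2$. There are at most $m^2/2$ pairs of
  positions $a,b$ with $b\ge a+2$, so for one of them, $X_a$ and~$X_b$
  are linked with probability at least~$m^{-2}$. Fix a vertex~$y$ such
  that this remains true conditioned on $X_{a+1}=y$.

  Under this condition, $X_a$ and~$X_b$ are independent, and each of
  them takes any given value with probability at most~$1/d$. Indeed,
  $X_a$ is a uniform neighbour of~$y$, and $X_b$ is a uniform neighbour
  of~$X_{b-1}$. Take copies $A_1,\ldots,A_t$ of~$X_a$ and
  $B_1,\ldots,B_t$ of~$X_b$ under this condition, all independent. Two
  applications of Jensen's inequality give
  \[
  \Pr[\text{all $A_i$ are linked to all $B_j$}]
  \ge\Pr[\text{all $A_i$ are linked to $B_1$}]^t
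  \ge\Pr[\text{$A_1$ is linked to $B_1$}]^{t^2}\ge m^{-2t^2}.
  \]
  The probability that two of the $2t$ vertices coincide is less than
  $2t^2/d\le m^{-2t^2}$. So for some outcome Lemma~\ref{lem:linked}
  applies.
\end{proof}

\begin{corollary}\label{cor:density}
  Let $\CCC$ be nowhere dense. For all~$r$ and all $\delta>0$ there is
  a~$\gamma$ such that $\nabla_r(G)\le\gamma n^\delta$ for all
  $n$-vertex graphs $G\in\CCC$. If $\CCC$ is effectively nowhere
  dense, then $\gamma$ is computable from $r$ and~$\delta$.
\end{corollary}

\begin{proof}
  Choose $m\ge\max\{2,1/\delta\}$, let $t:=\omega((2r+1)m+r)$, and
  take~$\gamma$ from Lemma~\ref{lem:density}. Suppose that a depth-$r$
  minor~$H$ of~$G$ has more than $\gamma n^{1/m}|V(H)|$ edges. By
  repeatedly deleting vertices of degree less than $\gamma n^{1/m}$,
  we reach a subgraph of~$H$ to which Lemma~\ref{lem:density} applies.
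  Hence $K_t$ is a depth-$m$ minor of~$H$, contrary to the choice
  of~$t$.
\end{proof}

\section{The Splitter Game}\label{sec:game}

In the splitter game of~\cite{GKS}, one player restricts the graph to
a part of small radius, and the other, Splitter, removes a few
vertices from it. We use Splitter's strategy from that paper, which is
to remove short paths from the current centre to all earlier ones. As
we need no other strategy, we build it into the definition. For a
rooted tree~$T$, let $T[v]$ be the set of vertices on the path from
the root to~$v$.

\begin{definition}
  An \emph{$R$-play} on~$G$ is a sequence $T_1,\ldots,T_\ell$ of trees
  in~$G$ of depth at most~$R$, with roots $h_1,\ldots,h_\ell$, such
  that $V(T_{j+1})\subseteq V(T_j)\setminus W_j$ for all $j<\ell$,
  where
  \begin{equation}\label{eq:W}
    W_j:=V(T_j)\cap\bigcup_{i\le j}T_i[h_j].
  \end{equation}
\end{definition}

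Note that $|W_j|\le j(R+1)$. The roots of a play are distinct, because
$h_j\in W_j$.

\begin{theorem}\label{thm:game}
  Let $\CCC$ be nowhere dense. For every $R\ge1$ there is an~$\ell$
  such that all $R$-plays on graphs in~$\CCC$ have length at
  most~$\ell$. If $\CCC$ is effectively nowhere dense, then $\ell$ is
  computable from~$R$.
\end{theorem}

\begin{proof}
  Let $t:=\omega(2R)$ and $M:=2Rt^2$. Define $p_{2t}:=2M+1$ and
  $p_{a-1}:=(p_a+1)^R+1$ for $a=2t,\ldots,1$. Suppose that some play on
  $G\in\CCC$ has length~$p_0$, and let $J_0:=\{1,\ldots,p_0\}$. A
  \emph{fan} from~$s$ to a set of vertices is a family of paths of
  length at most~$R$, one from~$s$ to each vertex of the set, which
  pairwise meet only in~$s$. We construct sets
  $J_0\supseteq J_1\supseteq\dots\supseteq J_{2t}$ with $|J_a|=p_a$ and
  distinct vertices $s_1,\ldots,s_{2t}$ such that
  \begin{enumerate}
  \item[(i)] there is a fan from $s_a$ to $\{h_j:j\in J_a\}$;
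  \item[(ii)] $s_a\notin V(T_j)$ for all $j\in J_a$.
  \end{enumerate}

  Given $J_{a-1}$, let $i$ be its least element. The paths $T_i[h_j]$
  for $j\in J_{a-1}$ form a tree of depth at most~$R$ with more than
  $(p_a+1)^R$ vertices. So some vertex~$s_a$ has at least $p_a+1$
  children in this tree. In the subtrees of $p_a+1$ of these children,
  choose one vertex $h_j$ with $j\in J_{a-1}$ each. Let $j_0$ be the
  least of the chosen indices and $J_a$ the set of the others. The
  tree paths witness~(i). As $s_a\in T_i[h_{j_0}]$ and $i\le j_0$, the
  vertex~$s_a$ lies in no tree after~$T_{j_0}$, which gives~(ii).
  Finally, $s_a\in V(T_i)$ and $i\in J_{a-1}$, so by~(ii) $s_a$
  differs from $s_1,\ldots,s_{a-1}$.

  Now all $s_a$ have fans to the same $2M+1$ vertices. A set~$Z$ of at
  most~$M$ vertices other than $s_a,s_b$ meets at most~$M$ paths in
  each of their two fans. So both fans reach some common vertex by
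  paths avoiding~$Z$. Thus $s_1,\ldots,s_{2t}$ are pairwise
  $(2R,M)$-linked, and Lemma~\ref{lem:linked} contradicts the choice
  of~$t$. We can therefore take $\ell:=p_0$.
\end{proof}

\section{Sparse Neighbourhood Covers}\label{sec:covers}

Fix $r\ge1$. The \emph{cluster} of a set $C\subseteq V(G)$ is the
subgraph~$G_C$ with vertex set $N_r(C)$ whose edges are those with at
least one end in $N_{r-1}(C)$. This is exactly what a breadth-first
search of depth~$r$ from~$C$ explores, so it can be constructed in
time linear in its size. We call~$C$ the \emph{core} of the cluster.

\begin{theorem}\label{thm:covers}
  There is an algorithm that, given~$r$ and an $n$-vertex graph~$G$,
  partitions $V(G)$ into cores whose clusters are connected and have
  radius at most~$2r$. If $d\ge\max\{1,\nabla_r(G)\}$, then the
  clusters have $\Oof_r(d^rn)$ vertices in total, and the algorithm
  takes time $\Oof_r(d^{r+1}n)$.
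\end{theorem}

Here $\Oof_r$ hides factors computable from~$r$. In~\cite{GKS} the
number of clusters through each single vertex is bounded. We only
bound its average, which is all that model checking requires.

\begin{proof}
  We compute labellings $c_0,\ldots,c_r\colon V(G)\to V(G)$, starting
  from $c_0(v):=v$. Given~$c_i$, define the \emph{weight} of a
  label~$h$ as
  \[
  w_i(h):=\big|N_i\big(c_i^{-1}(h)\big)\big|,
  \]
  and let $c_{i+1}(v)$ be a label of maximum weight in
  $\{c_i(u):u\in N_1(v)\}$. The cores are the nonempty sets
  $c_r^{-1}(h)$.

  Let $B_h$ be the set of vertices that have label~$h$ in at least one
  of $c_0,\ldots,c_r$. If $c_i(v)=h$, then by induction on~$i$ there
  is a path of length at most~$i$ from $h$ to~$v$ inside~$B_h$. For
  $v\in C=c_r^{-1}(h)$, this path lies in~$G_C$. So every vertex
  of~$G_C$ is within distance~$2r$ of~$h$ in~$G_C$.

  To bound the sizes, let $F$ be the graph on $V(G)$ in which distinct
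  $g,h$ are adjacent if $B_g$ and~$B_h$ intersect or are joined by an
  edge of~$G$. Let $\kappa:=(r+1)^{2r+2}$. The sets~$B_h$ overlap only
  a little, and sampling, a usual device for such
  families~(cf.~\cite{HQ}), turns them into branch sets.

  \begin{claim}
    For every $U\subseteq V(G)$, the graph $F[U]$ has at most
    $\kappa d|U|$ edges.
  \end{claim}

  \noindent\textit{Proof of the claim.}
  Independently for each vertex~$v$, choose $i\in\{0,\ldots,r\}$
  uniformly at random and call $c_i(v)$ the \emph{owner} of~$v$. For
  each $h\in U$ that owns itself, let $B'_h$ be the set of vertices
  reachable from~$h$ by a path of length at most~$r$ all of whose
  vertices are owned by~$h$. These sets are branch sets of a depth-$r$
  minor, so at most $d|U|$ pairs of them are joined by an edge.

  Let $gh$ be an edge of $F[U]$. There are paths $P$ from~$g$
  inside~$B_g$ and $Q$ from~$h$ inside~$B_h$, of length at most~$r$
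  each, whose last vertices are equal or adjacent. Choose them with
  minimum total length. Then they are disjoint: a common vertex~$z$
  differs from $g$ or from~$h$, say from~$h$, and we could end $P$
  at~$z$ and $Q$ just before~$z$. Hence, with probability at
  least~$1/\kappa$, all of~$P$ is owned by~$g$ and all of~$Q$ by~$h$.
  In that case $B'_g$ and~$B'_h$ are joined by an edge. The claim
  follows by taking expectations.\hfill$\dashv$

  \medskip
  Now let $i<r$ and consider a vertex~$x$ counted by $w_{i+1}(h)$.
  There are $v$ with $c_{i+1}(v)=h$ and $u\in N_1(v)$ such that
  $x\in N_i(u)$. Put $g:=c_i(u)$. Then $x$ is counted by $w_i(g)$, we
  have $g=h$ or $gh\in E(F)$, and $w_i(g)\le w_i(h)$ because $v$ chose
  the label~$h$. Therefore
  \[
  w_{i+1}(h)\le w_i(h)+\sum_{g\,:\,gh\in E(F)}\min\{w_i(g),w_i(h)\}.
  \]
  Let $S_i:=\sum_hw_i(h)$ and $U_s:=\{h:w_i(h)\ge s\}$. We sum over~$h$
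  and bound the sum of minima by the edge density, as in an inequality
  of Chiba and Nishizeki~\cite{CN}:
  \[
  S_{i+1}\le S_i+2\sum_{s\ge1}\big|E(F[U_s])\big|
  \le S_i+2\kappa d\sum_{s\ge1}|U_s|=(1+2\kappa d)\,S_i.
  \]
  As $S_0=n$, the clusters have $S_r\le(1+2\kappa d)^rn$ vertices in
  total.

  A breadth-first search computes $w_i(h)$ in time $\Oof(d\,w_i(h))$,
  and $c_{i+1}$ is then found in time $\Oof(dn)$. This gives the
  running time. The graph~$F$ and the random choices occur only in the
  analysis.
\end{proof}

\section{Locality of First-Order Logic}\label{sec:local}

\subsection{Types and Games}

A \emph{coloured graph} is a graph~$G$ in which each vertex~$v$ has a
colour $\col(v)$ from some finite set. Formulas may speak about
equality, adjacency, and colours. This covers graphs with unary
relations: the colour of~$v$ is the set of those relation symbols of
the input formula that hold at~$v$.

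In the \emph{$k$-round Ehrenfeucht--Fra\"iss\'e game} on $(G,u)$ and
$(H,v)$, Spoiler picks a vertex of either graph in each round, and
Duplicator answers with a vertex of the other. She wins if the chosen
pairs, together with $(u,v)$, form a partial isomorphism of coloured
graphs. We write $(G,u)\equiv_k(H,v)$ if she has a winning strategy.

For a tuple $\bar w=(w_1,\ldots,w_p)$ of vertices, let $G^{\bar w}$ be
$G$ with the colour of each vertex~$x$ replaced by
$(\col(x),(e_1,\ldots,e_p))$, where $e_i:=\min\{\dist(x,w_i),2\}$. So
the new colour also tells whether $x$ is equal or adjacent to~$w_i$.
The \emph{$k$-type} of a vertex is defined by
\begin{equation}\label{eq:type}
  \tp_0(G,v):=\col(v),\qquad
  \tp_k(G,v):=\big(\col(v),\{\tp_{k-1}(G^v,w):w\in V(G)\}\big).
\end{equation}
Unfolded, this is the tree of all sequences of at most~$k$ further
vertices, where each node records the colour of its vertex and its
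equalities and adjacencies with the earlier ones, and repeated
subtrees are removed. In other words, it is the usual Hintikka type.
The number and the size of the $k$-types are computably bounded in
terms of~$k$ and the set of colours.

\begin{theorem}[Ehrenfeucht, Fra\"iss\'e; see~\cite{EF}]\label{thm:EF}
  We have $\tp_k(G,u)=\tp_k(H,v)$ if and only if
  $(G,u)\equiv_k(H,v)$. For a formula $\phi(x)$ of quantifier rank at
  most~$k$, whether $G\models\phi(v)$ can be computed from $\phi$ and
  $\tp_k(G,v)$.
\end{theorem}

Splitter's moves are carried out by a standard recolouring. Let
$G*\bar w$ be obtained from $G^{\bar w}$ by deleting all edges
incident with a vertex of~$\bar w$.

\begin{lemma}\label{lem:isolate}
  If $(G*\bar w,u)\equiv_k(H*\bar z,v)$, then $(G,u)\equiv_k(H,v)$.
\end{lemma}

\begin{proof}
  The new colours determine the old ones. Two vertices are adjacent
  in~$G$ exactly if they are adjacent in $G*\bar w$ or, for some~$i$,
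  one has $e_i=0$ and the other has $e_i=1$. The same rule holds
  in~$H$. So every partial isomorphism between the new graphs is also
  one between the old graphs.
\end{proof}

\subsection{The Locality Lemma}

Two vertices may have the same $k$-type in their $r$-neighbourhoods
and different $k$-types in~$G$, however large~$r$
is~\cite[Section~3]{GS}. We get around this by recording distances
from the core. From now on, \emph{each vertex~$x$ of a cluster~$G_C$
has the colour $(\col(x),\dist(x,C))$}. The proof of the next lemma
uses the familiar device of halving a gap in every round.

\begin{lemma}[Locality Lemma]\label{lem:local}
  Let $r\ge2^k$, and let $C,D\subseteq V(G)$ be such that $C=D$ or
  $N_r(C)\cap N_r(D)=\emptyset$. If $u\in C$, $v\in D$, and
  $(G_C,u)\equiv_k(G_D,v)$, then $(G,u)\equiv_k(G,v)$.
\end{lemma}

\begin{proof}
  If $N_r(C)\cap N_r(D)=\emptyset$, then $G_{C\cup D}$ is the disjoint
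  union of the coloured graphs $G_C$ and~$G_D$. Duplicator wins the
  game on $(G_{C\cup D},u)$ and $(G_{C\cup D},v)$ by running two copies
  of her strategy. One matches $G_C$ on the left with $G_D$ on the
  right, and the other matches $G_D$ on the left with $G_C$ on the
  right. Replacing both sets by $C\cup D$, we may thus assume $C=D$.

  Let $\lambda(x):=\dist(x,C)$, which may be infinite. In the game on
  $(G,u)$ and $(G,v)$, Duplicator maintains the following. When $i$
  rounds remain, there is an integer $a\ge0$ with $a+2^i\le r$ such
  that
  \begin{enumerate}
  \item[(i)] every pair $(x,y)$ chosen so far is either \emph{inner},
    with $\lambda(x)=\lambda(y)\le a$, or \emph{outer}, with $x=y$ and
    $\lambda(x)>a+2^i$;
  \item[(ii)] the inner pairs form a position of the game on two copies
    of~$G_C$ from which she can win $i$ more rounds.
  \end{enumerate}
  At the start this holds with $a=0$. Suppose that $i\ge1$ and Spoiler
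  picks~$x$, on either side. If $\lambda(x)\le a+2^{i-1}$, Duplicator
  answers as in~(ii) and increases $a$ by $2^{i-1}$. Her answer has the
  same value of~$\lambda$, since $\lambda$ is part of the colour, so
  the new pair is inner. Otherwise she answers with $x$ itself and
  keeps~$a$, and the new pair is outer. In both cases (i) and~(ii)
  hold with $i-1$ in place of~$i$.

  At the end, inner vertices satisfy $\lambda\le a\le r-1$, so they
  have the same adjacencies in~$G$ as in~$G_C$. Hence the inner pairs
  form a partial isomorphism of~$G$, and so do the outer pairs. An
  outer vertex satisfies $\lambda\ge a+2$, so it is neither equal nor
  adjacent to an inner vertex. Thus Duplicator wins.
\end{proof}

\section{The Main Algorithm}\label{sec:main}

We now prove Theorem~\ref{thm:main}. Let $G_0$ be the input graph and
$q$ the quantifier rank of~$\phi$. Fix $r:=2^q$ and $R:=18r$ for the
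entire computation. By Theorem~\ref{thm:EF}, it suffices to compute
$\tp_q(G_0,v)$ for all~$v$.

We describe a procedure $\Types(G,k,\TTT)$ that returns $\tp_k(G,v)$
for all $v\in V(G)$. Here $k\le q$, the underlying graph of~$G$ is a
subgraph of that of~$G_0$, and $\TTT=(T_1,\ldots,T_j)$ is a list of
rooted trees that records the splitter game so far. The first call has
$G=G_0$, $k=q$, and the empty list.

The procedure has a subroutine $\Local(C)$ for sets $C\subseteq V(G)$
with a connected cluster. The subroutine constructs~$G_C$ and a
breadth-first search tree $T_{j+1}$ of~$G_C$ with an arbitrary root.
It lists the set $W_{j+1}$ defined by~\eqref{eq:W} as a
tuple~$\bar w$, and returns the result of
\[
\Types\big(G_C*\bar w,\;k,\;(T_1,\ldots,T_{j+1})\big).
\]

\begin{quote}
  \textbf{Procedure} $\Types(G,k,\TTT)$.
  \begin{enumerate}
  \item If $k=0$ or $G$ has only one vertex, compute the types directly
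    from~\eqref{eq:type} and return.
  \item Partition $V(G)$ into cores by Theorem~\ref{thm:covers}. Run
    $\Local(C)$ for every core~$C$, and for $v\in C$ let $\alpha(v)$ be
    the type it returns for~$v$.
  \item For every value~$\tau$ of~$\alpha$, choose a vertex $u_\tau$
    with $\alpha(u_\tau)=\tau$ and run $\Local(D_\tau)$, where
    $D_\tau:=N_{8r}(u_\tau)$. For each $v$ with $\alpha(v)=\tau$, put
    $v':=v$ if $v\in D_\tau$ and $v':=u_\tau$ otherwise, and let
    $\beta(v)$ be the type that $\Local(D_\tau)$ returns for~$v'$.
  \item For every value of the pair $(\alpha,\beta)$, choose a
    vertex~$u$ with this value. Call $\Types(G^u,k-1,\TTT)$, form
    $\tp_k(G,u)$ by~\eqref{eq:type}, and return this type for all
    vertices with this value.
  \end{enumerate}
\end{quote}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We first bound the depth of the recursion. The clusters in Step~2
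  have radius at most~$2r$ and those in Step~3 at most~$9r$, so all
  trees have depth at most~$R$. In a call with $j\ge1$, we have
  $V(G)=V(T_j)$, and the vertices of~$W_j$ are isolated in~$G$. A
  cluster with at least two vertices is connected and therefore
  avoids~$W_j$. By induction, in every call on a graph with at least
  two vertices, $\TTT$ is an $R$-play on~$G_0$. Each recursive call
  extends~$\TTT$ or lowers~$k$. So if all $R$-plays on~$G_0$ have
  length at most~$\ell$, then the recursion tree has at most
  \[
  L:=\ell+q+2
  \]
  levels. The roots of a play are distinct, so the procedure terminates
  on every graph.

  Next we show correctness, assuming by induction that the recursive
  calls are correct. We must show that vertices with the same value of
  $(\alpha,\beta)$ have the same $k$-type in~$G$. Let $\alpha(v)=\tau$.
  If $v\notin D_\tau$, then the clusters in Step~2 whose cores contain
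  $v$ and~$u_\tau$ are disjoint, because each has diameter at
  most~$4r$. As $\alpha(v)=\alpha(u_\tau)$, Lemma~\ref{lem:isolate} and
  the disjoint case of Lemma~\ref{lem:local} give
  $(G,v)\equiv_k(G,u_\tau)$. So $(G,v)\equiv_k(G,v')$ holds for
  every~$v$. Now let $\alpha(v)=\alpha(w)=\tau$ and
  $\beta(v)=\beta(w)$. Lemma~\ref{lem:isolate} and
  Lemma~\ref{lem:local} with $C=D=D_\tau$ give
  $(G,v')\equiv_k(G,w')$. Hence $(G,v)\equiv_k(G,w)$, as required.

  It remains to analyse the running time when the underlying graph
  of~$G_0$ is in~$\CCC$ and has $n$ vertices. Take~$\ell$ from
  Theorem~\ref{thm:game}. It depends only on $\CCC$ and~$q$. Call a
  quantity \emph{bounded} if it is at most a computable function of
  $|\phi|$ and~$\ell$. At each of the $L$ levels, a colour is extended
  by at most a number in $\{0,\ldots,r\}$ and a word over $\{0,1,2\}$
  of length at most $(\ell+1)(R+1)$. So the number and the size of all
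  colours and types that occur are bounded. In particular, Steps~3
  and~4 make a bounded number of calls.

  Let $d:=\max\{1,\nabla_r(G_0)\}$, and consider a call on a graph~$G$
  with $n'$ vertices. As $\nabla_r(G)\le d$, Theorem~\ref{thm:covers}
  shows that the graphs it passes to recursive calls have
  $\Oof(d^rn')$ vertices in total, and hence $\Oof(d^{r+1}n')$ edges,
  with bounded hidden constants. Each of these graphs is built in time
  linear in the size of the cluster, or of~$G$, from which it arises.
  For this, every vertex keeps pointers to its copies in the trees
  of~$\TTT$. Following parent pointers from the new root then yields
  the boundedly many vertices on the paths in~\eqref{eq:W}, and a scan
  of the cluster finds those that belong to~$W_{j+1}$.

  Thus there is a bounded $K\ge1$ such that both the time spent in the
  call itself and the total number of vertices it passes on are at most
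  $Kd^{r+1}n'$. By induction, the graphs at depth~$i$ of the recursion
  have at most $(Kd^{r+1})^in$ vertices in total. So the whole
  computation takes time at most
  \begin{equation}\label{eq:time}
    L\,(Kd^{r+1})^L\cdot n.
  \end{equation}
  Given $\epsilon>0$, apply Corollary~\ref{cor:density} with
  $\delta:=\epsilon/((r+1)L)$. Then $d\le\gamma n^\delta$, and
  \eqref{eq:time} is at most
  $L(K\gamma^{r+1})^L\cdot n^{1+\epsilon}$. Evaluating~$\phi$ on the
  resulting types takes bounded time per vertex. If $\CCC$ is
  effectively nowhere dense, then $\ell$, $L$, $K$, and~$\gamma$ are
  computable from $|\phi|$ and (rational)~$\epsilon$, and hence so
  is~$f$.
\end{proof}

\section{Conclusion}

The running time~\eqref{eq:time} depends on the input graph only
through its order, the length of its plays, and the density of its
depth-$2^q$ minors. On a class of bounded expansion this density is
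bounded by definition. So the same algorithm runs in linear time
there, which also reproves the model-checking theorem of Dvo\v{r}\'ak,
Kr\'al', and Thomas~\cite{DKT} for such classes.

The locality lemma holds in all graphs, and the cover algorithm can be
run on all graphs. It would be interesting to know whether relabelling
by weight also yields sparse covers on dense classes that are
structurally simple, such as the structurally nowhere dense classes
of~\cite{DMS}.

\end{document}
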